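\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\independent}{\perp\mkern-9.5mu\perp}

\title{\bf\Large Sharp Partial Identification of Causal Effects Using\\ Incomplete and Approximately Valid Proxy Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proximal causal inference identifies a causal effect from two proxies of a hidden confounder. It needs exact exclusion restrictions, completeness, and a solution of an ill-posed bridge equation. We determine what can be learned when all three are dropped. We assume only that $k$ latent factors explain the confounding and the dependence between the proxies, up to a residual correlation $\eps$ and a residual standardized bias $\delta$. The model is otherwise nonparametric, and the proxies may be discrete, continuous or multivariate. We obtain the sharp identified set in closed form. Unless the data refute the model, the bounds are finite if and only if the $k$-th canonical correlation between the two proxies exceeds $\eps$, which is a condition on observed variables alone. The bounds are computed from two integral equations of the second kind, which have unique and stable solutions even when no bridge function exists. We also obtain the sharp set when the two violations are limited separately, and show that for small violations nothing is gained by assuming a categorical confounder. Each endpoint is the optimum of a penalized doubly robust functional that remains a valid bound for arbitrary working functions. This gives finite-sample confidence limits that tolerate weak proxies and misspecification, as well as efficient root-$n$ estimators. Analogous bounds hold with hidden mediators.
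\end{abstract}

\section{Introduction}

Observational studies rarely record every common cause of a treatment and an outcome. They often do record variables that reflect those causes, such as laboratory values, test scores or negative controls. Proximal causal inference \citep{miao2018,shi2020,cui2024} shows that two such variables, an outcome proxy $W$ and a treatment proxy $Z$, can suffice for point identification. The proxies must satisfy exact conditional independences, they must be complete for the confounder, and an integral equation of the first kind must have a solution, called a bridge function. These requirements are hard to defend exactly. Completeness is not testable in general \citep{canay2013}, and it fails as soon as one component of the confounder, however unimportant, leaves no trace in the proxies.

It is therefore natural to ask which values of the effect remain possible when the requirements fail. \cite{ghassami2023} gave bounds that avoid completeness. Their bounds still need an exact non-negative bridge function for the whole confounder, and they are not shown to be sharp. Those built from extrema of density ratios are also trivial for Gaussian proxies. \cite{cobzaru2024} and \cite{huang2025} computed the bias of proximal estimators in linear and partially linear structural models. \cite{zhang2022} bounded the effect from partial knowledge of the error mechanism of a discrete proxy, and \cite{song2026} gave an odds-ratio bound on the error of treating a continuous confounder as binary. \cite{duarte2026} reduced sensitivity analysis in discrete models to polynomial programming. To our knowledge, no sharp bounds are available for the nonparametric model with general proxies when completeness, bridge functions and exclusion restrictions may all fail.

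This paper gives such bounds. Some restriction is unavoidable, since an arbitrary confounder that the proxies miss can produce any bias. Ours is that confounding has at most $k$ strong directions, whose form and strength are unrestricted, and that what remains is weak. Section \ref{sec:main} derives the identified set in closed form, together with the exact condition on the proxies under which it is bounded. Section \ref{sec:strong} establishes sharp results under two stronger models, and Section \ref{sec:med} treats hidden mediators. Section \ref{sec:est} develops inference, which needs neither smoothing of extrema nor regularization of an ill-posed problem.

Several ingredients come from earlier work. \cite{deaner2021} used the low-rank structure of exact linear proxy models. Measuring residual confounding in mean square follows \cite{chernozhukov2021}. Our main proof turns the causal question into the completion of an operator with one unknown entry, subject to a bound on its $(k+1)$-th singular value. For $k=0$ this is the problem of \cite{parrott1978} and \cite{davis1982}. Higher singular values of matrix completions were studied by \cite{gohberg1992} and \cite{aguiar2008}, and the inertia argument that we use is standard in that literature. The possible shapes of our identified set parallel those of the confidence sets of \cite{anderson1949} in their subvector form \citep{londschien2024}. The use of dual solutions to protect bounds against misspecification is taken from \cite{dorn2025} and \cite{ji2023}.

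\section{Partial Identification Using Two Approximate Proxies}
\label{sec:main}

We observe a treatment $A\in\{0,1\}$, an outcome $Y$, covariates $X$, and proxies $W$ and $Z$, all with values in Euclidean spaces. The potential outcomes $Y^{(0)},Y^{(1)}$ take values in a closed set $\mathcal Y\subseteq\mathbb R$, which may be unbounded. Fix $a\in\{0,1\}$ and let
\[
\psi(X)=\E[Y^{(a)}\mid A=1-a,X].
\]
These functions, for $a=0,1$, are the only unidentified parts of the effect of the treatment on the treated (ETT) and of the average treatment effect (ATE).

We work in one stratum $X=x$ and suppress $x$. All assumptions are made separately for almost every stratum. We write $\E_a$ and $\E_{1-a}$ for expectations in the two treatment arms. Variances, covariances and $L^2$ spaces refer to arm $a$, and $L^2_0$ denotes centered functions. Put $\Pi_W=\E_a[\,\cdot\mid W]$ and $\Pi_Z=\E_a[\,\cdot\mid Z]$.

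\begin{assumption}
\label{ass:reg}
~
\begin{itemize}
\item Both arms have positive probability, $Y^{(a)}$ is integrable, and $Y=Y^{(a)}$ when $A=a$.
\item In arm $a$, $Y$ has finite variance and is not a function of $W$.
\item The law of $W$ in arm $1-a$ has a density $\rho\in L^2(W)$ with respect to its law in arm $a$.
\item The operator $\Pi_W\Pi_Z$ is compact on $L_0^2(W)$.
\end{itemize}
\end{assumption}

The last part holds if either proxy has finite support, or if $p(w,z)/\{p(w)p(z)\}$ is square-integrable under the product law. Denote the eigenvalues of this operator by $\sigma_1^2\ge\sigma_2^2\ge\cdots$, padded with zeros. The numbers $\sigma_j\ge0$ are the nonparametric \emph{canonical correlations} of $W$ and $Z$, and they are identified.

\subsection{A Model with $k$ Strong Directions of Confounding}

Let $\mathcal G=\{cY^{(a)}+b(W):c\in\mathbb R,\ b\in L^2(W)\}$. For $g\in\mathcal G$, let $\Delta(g)=\E_{1-a}[g]-\E_a[g]$ be its imbalance between the arms. Fix an integer $k\ge1$ and numbers $\eps,\delta>0$.

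\begin{assumption}
\label{ass:main}
There is a random vector $F$ of dimension at most $k$, possibly latent and square-integrable in arm $a$, such that every $g\in\mathcal G$ with $\Cov(g,F)=0$ satisfies
\begin{equation}
\label{eq:budget}
\frac{\Var(\Pi_Zg)}{\eps^2}+\frac{\Delta(g)^2}{\delta^2}\le\Var(g).
\end{equation}
\end{assumption}

Consider a combination of the outcome and its proxy that is uncorrelated with the $k$ factors. The assumption allows it a correlation of at most $\eps$ with any function of $Z$, and an imbalance of at most $\delta$ standard deviations, with the two violations sharing one budget. It says nothing about whether the proxies are relevant for $F$. The triple $(k,\eps,\delta)$ is a sensitivity parameter: the data can refute it but cannot confirm it. The next result shows that the assumption covers both invalid and incomplete proxies.

\begin{proposition}
\label{prop:suff}
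Assumption \ref{ass:main} holds in each of the following cases.
\begin{itemize}
\item[\bf(a)] There is a variable $U$ with $k+1$ levels, all occurring in arm $a$, such that for every $g\in\mathcal G$ the residual $R_g=g-\E_a[g\mid U]$ satisfies
\begin{equation}
\label{eq:resid}
\frac{\Var(\Pi_ZR_g)}{\eps^2}+\frac{(\E_{1-a}[R_g])^2}{\delta^2}\le\Var(R_g).
\end{equation}
\item[\bf(b)] There is an arbitrary variable $U$ with $\E[g\mid U,Z,A]=\E[g\mid U]$ for all $g\in\mathcal G$, whose law in arm $1-a$ is absolutely continuous with respect to its law in arm $a$. For some $k$ functions $F\in L^2(U)^k$, every $\varphi\in L^2_0(U)$ uncorrelated with $F$ has correlation at most $\tau$ with each member of $\mathcal G$, has correlation at most $\tau_Z$ with each function of $Z$, and satisfies $|\E_{1-a}\varphi|\le\tau_A\|\varphi\|$. Moreover, $\tau^2(\tau_Z^2/\eps^2+\tau_A^2/\delta^2)\le1$.
\end{itemize}
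\end{proposition}

In the categorical model of \cite{miao2018}, the left side of \eqref{eq:resid} is zero. Part (a) relaxes that model by permitting, for example, direct effects of $Z$ on $Y$ and of $A$ on $W$, together with direct dependence between $W$ and $Z$. In part (b) the proxies are valid, but $U$ may have components that affect both $A$ and $Y$ and are independent of both proxies. In that case completeness fails and neither latent bridge function exists.

\subsection{The Sharp Identified Set}

Suppose that $\eps$ is not one of the $\sigma_j$, and let $\kappa=\#\{j:\sigma_j>\eps\}$. In place of bridge functions, we use the functions $h,v\in L^2(W)$ with $\E_a[Y-h]=\E_a[v]=0$ that solve
\begin{equation}
\label{eq:second}
\Pi_W\Pi_Z(Y-h)=\eps^2\,\Pi_W(Y-h),\qquad\qquad \Pi_W\Pi_Zv-\eps^2v=\rho-1.
\end{equation}
At $\eps=0$, the first equation would be the normal equation of an outcome bridge, and the second would say that $1+\Pi_Zv$ is a treatment bridge. For $\eps>0$ they are Fredholm equations of the second kind. Since $\Pi_W\Pi_Z-\eps^2$ has a bounded inverse on $L^2_0(W)$, each has exactly one solution. Define the identified quantities
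\[
\theta=\E_{1-a}[h(W)],\qquad
S=\Var(Y-h)-\frac{\Var\{\Pi_Z(Y-h)\}}{\eps^2},\qquad
T=\delta^2+\eps^2\,\E_{1-a}[v(W)].
\]
The \emph{identified set} consists of the values of $\psi$ under all full-data laws that satisfy the assumptions and reproduce the observed law. Our main result describes it in every case.

\begin{theorem}
\label{thm:main}
Let $\eps\notin\{\sigma_1,\sigma_2,\dots\}$. Under Assumptions \ref{ass:reg} and \ref{ass:main}, the identified set of $\psi$ is the intersection of the convex hull of $\mathcal Y$ with
\[
\mathcal I(\eps,\delta)=
\begin{cases}
\big[\theta-\sqrt{ST},\ \theta+\sqrt{ST}\,\big]&\text{if }\kappa=k,\ S\ge0,\ T\ge0,\\[2pt]
\mathbb R\setminus\big(\theta-\sqrt{ST},\ \theta+\sqrt{ST}\,\big)&\text{if }\kappa=k-1,\ S<0,\ T<0,\\[2pt]
\mathbb R&\text{in all other cases with }\kappa<k,\\[2pt]
\emptyset&\text{otherwise.}
\end{cases}
\]
In particular, a non-empty $\mathcal I(\eps,\delta)$ is bounded if and only if $\sigma_k>\eps$. Every point of the identified set is attained by a law in which $(Y^{(a)},W)\independent(A,Z)\mid U$ for some $U$, with $F$ a function of $U$.
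\end{theorem}

Write $\psi_\pm=\theta\pm\sqrt{ST}$, $\psi_L=\max\{\inf\mathcal Y,\psi_-\}$ and $\psi_U=\min\{\sup\mathcal Y,\psi_+\}$. Averaging over strata preserves sharpness.

\begin{corollary}
\label{cor:ate}
Suppose that the conditions of Theorem \ref{thm:main} hold with $\sigma_k(X)>\eps$ almost surely, and that $\psi_L(X)$ and $\psi_U(X)$ are integrable. Then the bounds
\begin{align*}
\E[\psi_L(X)\mid A=1-a]&\le\E[Y^{(a)}\mid A=1-a]\le\E[\psi_U(X)\mid A=1-a],\\
\E[I(A=a)Y+I(A=1-a)\psi_L(X)]&\le\E[Y^{(a)}]\le\E[I(A=a)Y+I(A=1-a)\psi_U(X)]
\end{align*}
are sharp. With $a=0$ they give sharp bounds on the ETT. If the assumptions are made for both values of $a$, differences of opposite endpoints give sharp bounds on the ATE.
\end{corollary}

\begin{remark}
The condition $\sigma_k>\eps$ takes over the role of completeness. It asks that the proxies share $k$ directions that are stronger than the violations allowed. It can be checked from data (Theorem \ref{thm:dual}), and Theorem \ref{thm:main} shows that it cannot be weakened. Nonlinear functions of a confounder count as separate factors. For example, bivariate Gaussian proxies with correlation $r$ have $\sigma_j=|r|^j$, so that $\kappa=k$ exactly when $|r|^{k+1}<\eps<|r|^k$.
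\end{remark}

\begin{remark}
Point identification is recovered in the limit. Suppose that $\sigma_k>0=\sigma_{k+1}$ and that the equations $\Pi_Z(Y-h_0)=0$ and $\Pi_Wq_0(Z)=\rho$ are solvable. Take the solutions that minimize $\Var(Y-h_0)$ and $\Var(q_0)$. Expand \eqref{eq:second} in eigenfunctions, and let $\rho_j$ be the coefficients of $\rho$. This gives $h=h_0+O(\eps^2)$ and $\E_{1-a}[v]=\sum_{j\le k}\rho_j^2/(\sigma_j^2-\eps^2)=\Var(q_0)+O(\eps^2)$. The interval therefore has center $\E_{1-a}[h_0]+O(\eps^2)$, which is the usual proximal formula, and half-width
\[
\{1+O(\eps^2)\}\sqrt{\Var(Y-h_0)\,\{\delta^2+\eps^2\Var(q_0)\}}.
\]
\end{remark}

\begin{remark}
Let the proxies be binary, let $k=1$, and standardize $Y,W,Z$ in arm $a$. Put $r=\Cov(W,Z)$, $r_W=\Cov(Y,W)$, $r_Z=\Cov(Y,Z)$ and $m=\Delta(W)$. Then $h=\beta W$ with $\beta=(rr_Z-\eps^2r_W)/(r^2-\eps^2)$, and
\[
\theta=\beta m,\qquad S=1-2\beta r_W+\beta^2-\frac{(r_Z-\beta r)^2}{\eps^2},\qquad T=\delta^2+\frac{\eps^2m^2}{r^2-\eps^2}.
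\]
For $r=m=0.5$, $r_W=r_Z=0.3$ and $\eps=\delta=0.05$, the interval is approximately $[0.23,0.37]$. It excludes both the unadjusted value $0$ and the value $0.15$ obtained by adjusting for $W$.
\end{remark}

\section{Sharp Bounds Under Stronger Models}
\label{sec:strong}

Two features of Assumption \ref{ass:main} might seem to waste information: the shared budget and the unrestricted form of $F$. We examine each in turn.

\subsection{Separate Limits on the Two Violations}

A researcher may prefer to specify one limit $\eps_0>0$ for the invalidity of $Z$ and another limit $\delta_0>0$ for residual confounding.

\begin{assumption}
\label{ass:sep}
There is $F$ as in Assumption \ref{ass:main} for which \eqref{eq:budget} is replaced by the two inequalities $\Var(\Pi_Zg)\le\eps_0^2\Var(g)$ and $\Delta(g)^2\le\delta_0^2\Var(g)$.
\end{assumption}

\begin{theorem}
\label{thm:sep}
Under Assumptions \ref{ass:reg} and \ref{ass:sep}, the identified set of $\psi$ is the intersection of the convex hull of $\mathcal Y$ with all the sets $\mathcal I(\eps,\delta)$ for which $\eps_0^2/\eps^2+\delta_0^2/\delta^2=1$ and $\eps\notin\{\sigma_1,\sigma_2,\dots\}$.
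\end{theorem}

A one-dimensional search over the closed form of Theorem \ref{thm:main} is therefore sharp. Validity is immediate. Sharpness is not, because the factors that justify a given value of $\psi$ may change with $(\eps,\delta)$, while Assumption \ref{ass:sep} needs a single $F$.

\subsection{A Categorical Confounder}

Proposition \ref{prop:suff}(a) asks for much more than Assumption \ref{ass:main}. The factors must be indicators of latent classes, and all residuals must be controlled. Near an exact proximal model, this does not narrow the bounds at all.

\begin{theorem}
\label{thm:cat}
Let $Y^{(a)},W,Z$ have finite alphabets with $|\mathcal Y|\ge2$, and let $U$ have $k+1$ levels. Let $P^\circ$ be a strictly positive law of $(Y^{(a)},W,Z,A,U)$ with $(Y^{(a)},W)\independent(A,Z)\mid U$ and $\sigma_k>0$. There is $\eta>0$ such that, for all $\eps,\delta\in(0,\eta)$ and all observed laws within total variation distance $\eta$ of that of $P^\circ$, the model of Proposition \ref{prop:suff}(a) has the same identified set as Assumption \ref{ass:main}.
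\end{theorem}

\section{Partial Identification with Hidden Mediators}
\label{sec:med}

Now let $W$ and $Z$ be proxies of an unobserved mediator $M$. Put $\mu_a=\E[Y\mid A=a,M,X]$, and define $Y^*=Y$ if $A=a$ and $Y^*=\mu_a$ otherwise. Let $\psi^*(X)=\E[Y^*\mid A=1-a,X]$. With $a=1$, the mediation formula \citep{pearl2001} reads $\E[Y^{(1,M^{(0)})}]=\E[\psi^*(X)]$. The front-door formula \citep{pearl2009} reads $\E[Y^{(1-a)}]=\E[I(A=1-a)Y+I(A=a)\psi^*(X)]$.

\begin{corollary}
\label{cor:med}
Suppose that the conditions of Corollary \ref{cor:ate} hold with $Y^*$ in place of $Y^{(a)}$. Whenever either formula holds, replacing $\psi^*$ in it by $\psi_L$ gives a lower bound, and replacing it by $\psi_U$ gives an upper bound.
\end{corollary}

Proposition \ref{prop:suff} applies with $M$ in the role of $U$, so the mediator may be richer than its proxies. We do not claim sharpness here, since the mediation and front-door models carry further restrictions.

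\section{Estimation and Inference}
\label{sec:est}

\subsection{Bounds from Arbitrary Working Functions}

We return to a single stratum. Choose any square-integrable working functions $\tilde h(W)$ and $\tilde q(Z)$, any square-integrable feature vectors $b(W),d(Z)\in\mathbb R^k$, and any $\lambda\neq0$. With $g=Y-\tilde h$, define
\begin{align*}
L&=\E_{1-a}[\tilde h]+\E_a[g]+\Cov(\tilde q,g)+\frac{\Var(g)}{2\lambda}+\frac\lambda2\{\delta^2+\eps^2\Var(\tilde q)\},\\
\Gamma&=\Cov(b,d)+\Cov(d,b)-\Var(b)-\eps^2\Var(d),\\
\gamma&=\Cov(b-d,g)+\lambda\{\Cov(b-\eps^2d,\tilde q)-\Delta(b)\},\qquad\qquad B=L+\frac{\gamma^\top\Gamma^{-1}\gamma}{2\lambda}.
\end{align*}
The first three terms of $L$ form the doubly robust proximal functional. When $S,T>0$, set
\[
\lambda_\pm=\pm\sqrt{S/T},\qquad h_\pm=h+\lambda_\pm\eps^2v,\qquad q_\pm=1-\frac{\Pi_Z(Y-h_\pm)}{\lambda_\pm\eps^2}.
\]

\begin{theorem}
\label{thm:dual}
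Suppose that the conditions of Theorem \ref{thm:main} hold.
\begin{itemize}
\item[\bf(a)] Features for which $\Gamma$ is positive definite exist if and only if $\sigma_k>\eps$.
\item[\bf(b)] For any such features and any $\tilde h,\tilde q$, we have $\psi\le B$ if $\lambda>0$, and $\psi\ge B$ if $\lambda<0$.
\item[\bf(c)] Fix any such features, and let $S,T>0$. Then $B=\psi_\pm$ at $(h_\pm,q_\pm,\lambda_\pm)$. Moreover, $B-\psi_\pm=O(e^2)$ as $e=\|\tilde h-h_\pm\|+\|\tilde q-q_\pm\|+|\lambda-\lambda_\pm|\to0$.
\end{itemize}
\end{theorem}

Thus $\psi_+$ is the minimum of $B$ over $\lambda>0$ and all working functions, and a poor choice can only widen the bound. With finitely many strata, this gives confidence limits without smoothness or rate conditions. Fit the working functions, the features and $\lambda>0$ on a pilot sample. Then $B$ is a fixed function of finitely many means. From the remaining data, form any $1-\alpha$ confidence region for these means; for bounded variables, Hoeffding's inequality supplies one. Report the supremum of $B$ over the region, or $+\infty$ if $\Gamma$ fails to be positive definite somewhere in it. By part (b), this exceeds or equals $\psi$ with probability at least $1-\alpha$, at every sample size and however weak the proxies are. Lower limits are symmetric.

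\subsection{Efficient Influence Functions for the Bounds}

For general covariates, consider $\Theta_\pm=\E[\psi_\pm(X)\mid A=1-a]$. These are the sharp bounds of Corollary \ref{cor:ate} when the range of $Y$ does not bind, and valid bounds otherwise. Let $o(X)=p(1-a\mid X)/p(a\mid X)$. Viewing $h_\pm,q_\pm,\lambda_\pm$ as functions of $X$ as well, define
\begin{align*}
\ell_\pm&=q_\pm(Y-h_\pm)+\frac{(Y-h_\pm)^2}{2\lambda_\pm}+\frac{\lambda_\pm}2\{\eps^2(q_\pm-1)^2-\delta^2\},\\
m_\pm&=I(A=1-a)(h_\pm+\lambda_\pm\delta^2)+I(A=a)\,o(X)\,\ell_\pm.
\end{align*}
Given $n$ independent observations, let $\widehat m_{\pm,i}$ use nuisance estimates fitted outside the fold of observation $i$, with a fixed number of equal folds \citep{chernozhukov2018}. Put $\widehat\Theta_\pm=\sum_i\widehat m_{\pm,i}/\sum_iI(A_i=1-a)$.

\begin{theorem}
\label{thm:eif}
Let Assumption \ref{ass:reg} hold, and let $\sigma_k-\eps$, $\eps-\sigma_{k+1}$, $S$ and $T$ be bounded below by a positive constant uniformly in $X$. Let $Y,\rho,o,1/o,h_\pm,q_\pm,\lambda_\pm,1/\lambda_\pm$ be bounded, and let $\widehat o,\widehat h_\pm,\widehat q_\pm,\widehat\lambda_\pm,1/\widehat\lambda_\pm$ be uniformly bounded. If the four nuisance estimates have errors $o_p(n^{-1/4})$ in $L^2\{P(\cdot\mid A=a)\}$, then
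\[
\sqrt n(\widehat\Theta_\pm-\Theta_\pm)=\frac1{\sqrt n}\sum_{i=1}^n\phi_{\pm,i}+o_p(1),\qquad
\phi_\pm=\frac{m_\pm-I(A=1-a)\Theta_\pm}{p(A=1-a)}.
\]
Furthermore, $\phi_\pm$ is the efficient influence function of $\Theta_\pm$ in the nonparametric model.
\end{theorem}

Wald limits for the ETT and ATE bounds follow by the delta method. The rate condition concerns a well-posed problem. The inverse operator in \eqref{eq:second} has norm at most $1/\min\{\sigma_k^2-\eps^2,\ \eps^2-\sigma_{k+1}^2\}$, no matter how quickly the later canonical correlations decay.

\section{Conclusion}

We found the identified set of a causal effect when two proxies are neither complete nor exactly valid and no bridge function need exist. Once confounding is limited to $k$ strong directions, a single observable comparison, $\sigma_k>\eps$, decides whether the proxies bound the effect. When they do, the sharp bounds have a closed form and can be estimated at the parametric rate. The results do not remove the need for subject-matter judgment, since $(k,\eps,\delta)$ must be supplied and should be varied in practice. They also use two proxies, so they complement the single-proxy bounds of \cite{ghassami2023}. Sharp bounds for hidden mediators and for time-varying treatments under this model remain open.

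\newpage
\begin{center}{\LARGE\bf Appendix}\end{center}
\appendix
\section*{Proofs}

Let $H$ be the set of centered members of $\mathcal G$. It is a closed subspace of $L^2$, because it exceeds $L_0^2(W)$ by one dimension. Since $Y$ is not a function of $W$, an element of $H$ determines its coefficient $c$. Since $\Delta(b)=\Cov(\rho,b)$ on $L^2(W)$, the functional $\Delta$ is well defined and bounded on $H$. Write $\Delta(g)=\ip\nu g$ with $\nu\in H$, and let $\Pi_H$ be the orthogonal projection onto $H$.

The \emph{index} of a quadratic form is the supremum of the dimensions of subspaces on which it is negative definite. If a form is negative definite on a subspace of dimension $j$ and non-negative on a complement, its index is $j$. Consequently, the indices of such forms add when they are summed in separate variables.

For $g\in H$, $f\in L_0^2(Z)$ and $\lambda\in\mathbb R$, define
\begin{align*}
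G(g)&=\|g\|^2-\eps^{-2}\|\Pi_Zg\|^2,\qquad\qquad D(g)=G(g)-\delta^{-2}\Delta(g)^2,\\
C(g,f,\lambda)&=\|g\|^2+\eps^2\|f\|^2+\delta^2\lambda^2-2\ip gf-2\lambda\Delta(g).
\end{align*}
The same letters denote the associated symmetric bilinear forms, and uncentered arguments are understood to be centered first. Completing squares gives
\[
C(g,f,\lambda)=D(g)+\eps^2\|f-\eps^{-2}\Pi_Zg\|^2+\delta^2\{\lambda-\delta^{-2}\Delta(g)\}^2,
\]
so $C$ and $D$ have the same index.

\begin{lemma}
\label{lem:index}
Assumption \ref{ass:main} holds if and only if $C$ has index at most $k$. In that case the components of $F$ can be taken in $H$.
\end{lemma}

\begin{proof}
Assumption \ref{ass:main} makes $D$ non-negative on a subspace of codimension at most $k$, so its index is at most $k$. Conversely, $D(g)=\ip g{Kg}$ for a bounded self-adjoint operator $K$ on $H$. If the index is at most $k$, the spectral subspace of $K$ for $(-\infty,0)$ has dimension at most $k$. Let $F$ be a basis of it. Then $D\ge0$ on its orthogonal complement, which is \eqref{eq:budget}.
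\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
For (a), let $F$ consist of the indicators of $k$ levels of $U$. If $\Cov(g,F)=0$, then $R_g=g-\E_a[g]$, and \eqref{eq:resid} becomes \eqref{eq:budget}.

For (b), let $g\in H$ be uncorrelated with $F$, and put $\varphi=\E[g\mid U]$. Then $\varphi$ is centered and uncorrelated with $F$, and $\|\varphi\|^2=\ip g\varphi\le\tau\|g\|\|\varphi\|$. Hence $\|\Pi_Zg\|=\|\Pi_Z\varphi\|\le\tau_Z\tau\|g\|$ and $|\Delta(g)|=|\E_{1-a}\varphi|\le\tau_A\tau\|g\|$. These give \eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R=Y^{(a)}-h$. By \eqref{eq:second}, for every $b\in L_0^2(W)$,
\[
G(R,b)=0,\qquad G(v,b)=-\eps^{-2}\Delta(b).
\]
By definition, $G(R)=S$, $\Delta(R)=\psi-\theta$ and $T=\delta^2+\eps^2\Delta(v)$. Given $\lambda$, each $g\in H$ has a unique representation $g=cR-\lambda\eps^2v+b$ with $b\in L_0^2(W)$. In these coordinates,
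\begin{align*}
G(g)&=c^2S+G(b)-\lambda^2\eps^2\Delta(v)+2\lambda\Delta(b),\\
-2\lambda\Delta(g)&=-2c\lambda(\psi-\theta)+2\lambda^2\eps^2\Delta(v)-2\lambda\Delta(b).
\end{align*}
Put $f'=f-\eps^{-2}\Pi_Zg$, so that $C=\eps^2\|f'\|^2+G(g)-2\lambda\Delta(g)+\delta^2\lambda^2$. We obtain
\begin{equation}
\label{eq:diag}
C(g,f,\lambda)=\eps^2\|f'\|^2+G(b)+\big\{Sc^2-2(\psi-\theta)c\lambda+T\lambda^2\big\}.
\end{equation}
The map $(g,f,\lambda)\mapsto(f',b,c,\lambda)$ is a linear bijection. On $L_0^2(W)$, the form $G$ has eigenvalues $1-\sigma_j^2/\eps^2$, and hence index $\kappa$. By Lemma \ref{lem:index}, Assumption \ref{ass:main} is therefore equivalent to the statement that
\[
\begin{pmatrix}S&\theta-\psi\\ \theta-\psi&T\end{pmatrix}
\]
has at most $k-\kappa$ negative eigenvalues. There are four cases.
\begin{itemize}
\item If $\kappa>k$, this is impossible.
\item If $\kappa=k$, it says that $S\ge0$, $T\ge0$ and $(\psi-\theta)^2\le ST$.
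\item If $\kappa=k-1$, it fails exactly when $S<0$, $T<0$ and $(\psi-\theta)^2<ST$.
\item If $\kappa\le k-2$, it always holds.
\end{itemize}
Thus a full-data law that reproduces the observed law satisfies Assumption \ref{ass:main} if and only if $\psi\in\mathcal I(\eps,\delta)$.

The mean $\psi$ must lie in the convex hull of $\mathcal Y$. Conversely, take any point of that hull. In arm $1-a$, draw $Y^{(a)}$ from the nearest points of $\mathcal Y$ below and above it, with probabilities that give this mean. This leaves the observed law unchanged, which proves sharpness. Finally, $U=(Y^{(a)},W)$ satisfies the stated independence, and by Lemma \ref{lem:index}, $F$ can be taken to be a function of $U$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:ate} and \ref{cor:med}]
Choose polynomials $p_n$ that converge to $t\mapsto(t-\eps^2)^{-1}$ uniformly on compact subsets of $[0,1]\setminus\{\eps^2\}$. In each stratum, $p_n(\Pi_W\Pi_Z)$ converges in norm to the inverse used in \eqref{eq:second}. Hence $\theta,S,T$ are pointwise limits of expressions in iterated conditional expectations, and so are measurable in $x$.

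Integrating Theorem \ref{thm:main} proves validity. For sharpness, fix $t\in[0,1]$ and apply the last construction of its proof with mean $(1-t)\psi_L(x)+t\psi_U(x)$ in each stratum. The assumption for $a=0$ restricts only the unobserved values of $Y^{(0)}$, and that for $a=1$ only those of $Y^{(1)}$. The two constructions can therefore be combined freely. Corollary \ref{cor:med} follows by applying Theorem \ref{thm:main} to $Y^*$, which takes values in the convex hull of $\mathcal Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Assumption \ref{ass:sep} implies Assumption \ref{ass:main} for all the stated pairs. By the proof of Theorem \ref{thm:main}, it suffices to prove the converse. Let $\Omega=\eps_0^2-\Pi_H\Pi_Z$ on $H$, which is a positive multiple of the identity minus a compact operator. We need a closed subspace $N$ of codimension at most $k$ on which $\ip g{\Omega g}\ge0$ and $|\ip\nu g|\le\delta_0\|g\|$. A basis of $N^\perp$ then serves as $F$.

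For $t>0$, take $\eps^2=\eps_0^2+t$ and $\delta^2=\delta_0^2\eps^2/t$. Then
\begin{equation}
\label{eq:pencil}
\eps^2D(g)=\ip g{(\Omega+t)g}-t\delta_0^{-2}\ip\nu g^2.
\end{equation}
This form has index at most $k$ for all but countably many $t$. Negative definiteness on a fixed finite-dimensional subspace is an open condition, so the right side has index at most $k$ for all $t\ge0$. In particular, $\Omega$ has at most $k$ negative eigenvalues. Let $H_-$ be the span of their eigenvectors, and let $H_+=H_-^\perp$. If $\dim H_-<k$, take $N=H_+\cap\nu^\perp$. From now on, let $\dim H_-=k$.

\emph{Step 1. It suffices to find $u$ with $\ip u{\Omega u}\le0$ and $\|\nu-\Omega u\|\le\delta_0$.} Write $u=u_-+u_+$ and $s=-\ip{u_-}{\Omega u_-}\ge\ip{u_+}{\Omega u_+}$. If $s=0$, then $\Omega u=0$, and $N=H_+$ works. Otherwise, let
\[
N=\{x+s^{-1}\ip x{\Omega u_+}u_-:x\in H_+\},
\]
which is closed and has codimension $k$. Its elements $g$ satisfy $\ip g{\Omega u}=0$, so that $|\ip\nu g|\le\delta_0\|g\|$. They also satisfy $\ip g{\Omega g}=\ip x{\Omega x}-\ip x{\Omega u_+}^2/s\ge0$, by the Cauchy--Schwarz inequality for $\Omega$ on $H_+$.

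\emph{Step 2. Construction of $u$.} Let $-t^*$ be the negative eigenvalue closest to zero. For $0<t<t^*$, the operator $\Omega+t$ is invertible with index $k$. Put $u_t=(\Omega+t)^{-1}\nu$ and $\Phi(t)=t\ip\nu{u_t}$. The form
\[
\ip g{(\Omega+t)g}-2\lambda\ip\nu g+\frac{\delta_0^2\lambda^2}t
=\ip{g-\lambda u_t}{(\Omega+t)(g-\lambda u_t)}+\frac{\delta_0^2-\Phi(t)}t\lambda^2
\]
has the same index as \eqref{eq:pencil}, by completing the square in $\lambda$. Hence $\Phi(t)\le\delta_0^2$. Direct calculation gives
\[
\Phi'(t)=\ip{u_t}{\Omega u_t},\qquad\|\nu-\Omega u_t\|^2=t^2\|u_t\|^2=\Phi(t)-t\Phi'(t).
\]
If $\Phi'$ vanishes at some $t$, take $u=u_t$. Otherwise $\Phi'$ has constant sign.

If $\Phi'<0$, let $u=\Omega^+\nu$, where the pseudo-inverse $\Omega^+$ is bounded. Letting $t\downarrow0$ in the eigenexpansion gives $\ip u{\Omega u}=\lim\Phi'(t)\le0$ and $\|\nu-\Omega u\|^2=\lim\Phi(t)\le\delta_0^2$.

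If $\Phi'>0$, then $\nu$ is orthogonal to the eigenspace of $-t^*$, since otherwise $\Phi(t)\to-\infty$ as $t\uparrow t^*$. So $u_t$ has a limit $u^*$ that is orthogonal to this eigenspace and satisfies $\ip{u^*}{\Omega u^*}\ge0$. Add a vector of the eigenspace to $u^*$ to obtain $u$ with $\ip u{\Omega u}=0$. Then $(\Omega+t^*)u=\nu$, and $\|\nu-\Omega u\|^2=t^*\ip\nu u=\lim_{t\uparrow t^*}\Phi(t)\le\delta_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
One inclusion is Proposition \ref{prop:suff}(a). For the other, take observed laws $P_n$ converging to that of $P^\circ$, numbers $\eps_n,\delta_n\to0$, and points $\psi_n$ of the corresponding identified sets under Assumption \ref{ass:main}. It suffices to attain $\psi_n$ in the categorical model for all large $n$. Fix a full-data law with mean $\psi_n$, and mark expectations under it by a superscript $n$. Regard $\mathcal G$ as a fixed finite-dimensional space of functions of $(y,w)$.

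\emph{Step 1. Convergence.} The map $g\mapsto\E_a^\circ[g\mid Z]$ factors through $g\mapsto\E^\circ[g\mid U]$. It has rank at least $k+1$ already on functions of $W$, because $\sigma_k>0$. The two maps therefore have the same kernel $N^\circ\subset\mathcal G$, of codimension $k+1$, and $N^\circ$ contains a function $Y^{(a)}-h^\circ(W)$.

Assumption \ref{ass:main} supplies subspaces $N_n\subset\mathcal G$ of codimension $k+1$ whose members are centered under $P_n$ and satisfy \eqref{eq:budget}. Every limit of members of $N_n$ lies in $N^\circ$. Since the dimensions agree, $N_n\to N^\circ$. Applying \eqref{eq:budget} to members of $N_n$ that tend to $Y^{(a)}-h^\circ$ gives $\psi_n\to\E^\circ_{1-a}[h^\circ]=\psi^\circ$. Let $V_n$ be the orthogonal complement of $N_n$ in $\mathcal G$ under $P_n$. It contains the constants, and it converges to a space on which $s\mapsto(\E^\circ[s\mid U=u])_u$ is a bijection onto $\mathbb R^{k+1}$.

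\emph{Step 2. Margins involving $U$.} The functions $\zeta_u^\circ(y,w)=P^\circ(u\mid y,w,A=a)$ are orthogonal to $N^\circ$. Let $\zeta_{n,u}$ be $\zeta_u^\circ$ minus its projection onto $N_n$ under $P_n$. These functions sum to one over $u$ and converge to $\zeta_u^\circ>0$. For large $n$, they define a law of $(Y,W,U)$ in arm $a$ with $\E_a^n[g\mid U]=0$ for all $g\in N_n$. Next, solve
\begin{equation}
\label{eq:match}
\sum_u\chi_{n,u}(z)\,\E_a^n[s\mid u]=\E_a^n[s\mid z],\qquad
\sum_u\pi_{n,u}\,\E_a^n[s\mid u]=\E_{1-a}^n[s]\qquad\text{for all }s\in V_n.
\end{equation}
By Step 1, the solutions are unique for large $n$. They converge to $P^\circ(u\mid z,A=a)>0$ and $P^\circ(u\mid A=1-a)>0$, and taking $s=1$ shows that each sums to one. Averaging the first system over $z$ and using uniqueness shows that $\chi_n$ and $\zeta_n$ induce the same law of $U$.

\emph{Step 3. A joint law.} We now have consistent two-way margins $p_{12},p_{13},p_{23}$ for the three variables $(Y,W)$, $Z$ and $U$ in arm $a$. The signed array
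\[
J_n=p_{12}p_3+p_{13}p_2+p_{23}p_1-2p_1p_2p_3
\]
has these margins, and it converges to the corresponding array $J^\circ$ for $P^\circ$. Hence $P^\circ(\cdot\mid A=a)+J_n-J^\circ$ has the required margins and is positive for large $n$. Use it as the law in arm $a$, and give $U$ the law $\pi_n$ in arm $1-a$.

Write $g=g_0+s$ with $g_0\in N_n$ and $s\in V_n$, so that $R_g=g_0+R_s$. By \eqref{eq:match}, $\Pi_ZR_s=0$ and $\E^n_{1-a}[R_s]=0$. Also, $g_0$ is orthogonal to $s$ and to all functions of $U$, so $\Var(R_g)\ge\Var(g_0)$. Thus \eqref{eq:budget} for $g_0$ implies \eqref{eq:resid} for $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $\xi_0=(Y^{(a)}-\tilde h,-\lambda\tilde q,\lambda)$ and $\xi_j=(b_j,d_j,0)$ for $j=1,\dots,k$. Since $\Delta(g)=\psi-\E_{1-a}[\tilde h]-\E_a[g]$, the matrix of $C$ on these triples is
\begin{equation}
\label{eq:gram}
\begin{pmatrix}2\lambda(L-\psi)&\gamma^\top\\ \gamma&-\Gamma\end{pmatrix}.
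\end{equation}

(a) We have $C(g,f,0)\ge G(g)$. So if $\Gamma$ is positive definite, the $b_j$ span a $k$-dimensional subspace of $L^2_0(W)$ on which $G$ is negative definite, and $\kappa\ge k$. Conversely, the first $k$ eigenfunctions $b_j$, with $d_j=\eps^{-2}\Pi_Zb_j$, give $\Gamma=\operatorname{diag}(\sigma_j^2/\eps^2-1)$.

(b) By Lemma \ref{lem:index}, the matrix \eqref{eq:gram} is not negative definite. Its block $-\Gamma$ is, so the Schur complement $2\lambda(L-\psi)+\gamma^\top\Gamma^{-1}\gamma=2\lambda(B-\psi)$ is non-negative.

(c) Let $C_\pm$ be the form $C$ with $\psi$ set to $\psi_\pm=\theta+\lambda_\pm T$. The braces in \eqref{eq:diag} then equal $T(c\lambda_\pm-\lambda)^2$. The triple $\xi_\pm=(Y^{(a)}-h_\pm,-\lambda_\pm q_\pm,\lambda_\pm)$ has coordinates $f'=0$, $b=0$, $c=1$ and $\lambda=\lambda_\pm$. Hence $C_\pm(\xi_\pm,\cdot)=0$, and \eqref{eq:gram} gives
\begin{equation}
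\label{eq:quad}
2\lambda(L-\psi_\pm)=C_\pm(\xi_0-\xi_\pm),\qquad\gamma_j=C_\pm(\xi_0-\xi_\pm,\xi_j).
\end{equation}
The first expression is $O(e^2)$ and the second is $O(e)$. Both vanish at $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eif}]
Fix a sign, a stratum, and bounded working values $(\tilde h,\tilde q,\lambda,\tilde o)$ with $1/\lambda$ bounded. Let $\tilde\ell$ and $\tilde m$ be the resulting versions of $\ell_\pm$ and $m_\pm$. Let $g$, $L$ and $e$ be as in Theorem \ref{thm:dual}. Expanding,
\[
\E_{1-a}[\tilde h]+\lambda\delta^2+\E_a[\tilde\ell]
=L+(\E_a\tilde q-1)\E_ag+\frac{(\E_ag)^2}{2\lambda}+\frac{\lambda\eps^2}2(\E_a\tilde q-1)^2
=\psi_\pm+O(e^2).
\]
The last step uses the algebraic identity \eqref{eq:quad}, together with $\E_a[Y-h_\pm]=0$ and $\E_a[q_\pm]=1$. The constants are uniform in $X$, because the first component of $\xi_0-\xi_\pm$ is a function of $W$ and $\rho$ is bounded. Moreover, $\E_{1-a}[h_\pm]+\lambda_\pm\delta^2=\theta+\lambda_\pm T=\psi_\pm$. It follows that $\E_a[\ell_\pm]=0$ and $\E_a[\tilde\ell]=O(e)$. Averaging over $X$,
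\begin{align}
\E[\tilde m-I(A=1-a)\Theta_\pm]
&=\E\Big[I(A=1-a)\Big\{\E_{1-a}[\tilde h]+\lambda\delta^2+\frac{\tilde o}{o}\E_a[\tilde\ell]-\psi_\pm\Big\}\Big]\notag\\
&=O\big(\|e\|^2+\|e\|\,\|\tilde o-o\|\big),\label{eq:bias}
\end{align}
where the norms are $L^2$ norms over $X$. For the fitted nuisances, \eqref{eq:bias} is $o_p(n^{-1/2})$. By boundedness, $\|\widehat m_\pm-m_\pm\|=o_p(1)$. Chebyshev's inequality, applied conditionally on the training folds, shows that the centered average of $\widehat m_\pm-m_\pm$ in each fold is $o_p(n^{-1/2})$. Dividing by the sample proportion of arm $1-a$ gives the expansion.

For efficiency, consider $dP_t=(1+ts)\,dP$ with $s$ bounded and of mean zero. Uniformly in $X$, the operators $\Pi_W,\Pi_Z$ and the functions $\rho,o$ change by $O(t)$ in norm. The inverse in \eqref{eq:second} is uniformly bounded, and $S,T$ are bounded away from zero. Therefore $h_\pm,q_\pm,\lambda_\pm$ also change by $O(t)$ in conditional $L^2$ norm. Apply \eqref{eq:bias} under $P_t$, with the nuisances of $P$ as working values. This gives
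\[
\Theta_\pm(P_t)-\Theta_\pm(P)=t\,\E[\phi_\pm s]+O(t^2).
\]
Bounded scores are dense in the nonparametric tangent space, and $\phi_\pm$ has mean zero. Hence $\phi_\pm$ is the efficient influence function.
\end{proof}

\end{document}
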